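\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\lk{\operatorname{lk}}
\def\pre{\preccurlyeq}

\title{Spectral rigidity of multitwists in Artin--Tits groups\\of spherical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A positive multitwist in an Artin--Tits group of spherical type is, up to a central factor, a product of positive powers of the full twists of a chain of parabolic subgroups.
We prove that a positive multitwist is determined up to conjugacy, among all pure elements, by its linking numbers and the characteristic polynomial of its Lawrence--Krammer matrix.
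Every other pure element with the same linking numbers has an eigenvalue outside the unit circle in some integral representation.

The main step is a criterion which produces an invariant parabolic subgroup from a condition on eigenvalues.
As a consequence, the conjugacy class of a positive multitwist, and that of any power of the central element $z_P$ of a parabolic subgroup, is closed in the profinite topology.
\end{abstract}

\section{Introduction}

Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest~\cite{CGGW} proposed that the irreducible parabolic subgroups of an Artin--Tits group $A_S$ of spherical type should play the role of curves in a punctured disc.
In their dictionary, the Dehn twist along a curve becomes a power of a central element~$z_P$ of a parabolic subgroup~$P$.
One aim of their programme is a Nielsen--Thurston theory for~$A_S$.
Their intersection theorem has recently been announced for arbitrary Artin--Tits groups~\cite{OAI}.

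For mapping class groups, it is a classical question whether the Nielsen--Thurston type of an element can be read from linear representations.
This is the subject of the conjecture of Andersen, Masbaum and Ueno~\cite{AMU}, and of the theorems of Hadari~\cite{Had} and Liu~\cite{Liu} on the homology of finite covers.
For a general group $A_S$ there is no surface to cover, but there is the Lawrence--Krammer representation
$$
 \rho\colon A_S\longrightarrow GL_n(\Z[r^{\pm1},t^{\pm1}]),
$$
which is faithful by the work of Bigelow~\cite{Big}, Krammer~\cite{Kra}, Cohen and Wales~\cite{CW} and Digne~\cite{Dig}.

Faithfulness does not say that the eigenvalues of $\rho(\alpha)$ carry information about the conjugacy class of~$\alpha$.
Call $\alpha$ \emph{monomial} if each of these eigenvalues has a positive power of the form $t^ar^b$, with $a,b\in\Z$.
Products of commuting twists are monomial, and it is natural to ask whether every monomial element is a root of such a product.

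We do not answer this question in full.
We answer it for the elements whose linking numbers are those of a product of twists all of the same sign; the definitions are given in Section~\ref{S:multitwists}.
The case of nested twists of opposite signs is left open.
\bigskip

Our main result is the following.

\begin{theorem}\label{T:main}
Let $A_S$ be an Artin--Tits group of spherical type, let $\mu\in A_S$ be a positive multitwist, and let $\alpha$ be a pure element with the same linking numbers as~$\mu$.
The following are equivalent:
\begin{enumerate}
\item $\alpha$ is conjugate to $\mu$.
\item $\rho(\alpha)$ and $\rho(\mu)$ have the same characteristic polynomial.
\item $\alpha$ is monomial.
\item $\rho(\alpha)$ has spectral radius $1$ whenever $r$ and $t$ are roots of unity.
\end{enumerate}
\end{theorem}

If $\alpha$ is not conjugate to $\mu$, restriction of scalars therefore gives a representation $A_S\to GL_m(\Z)$ in which $\alpha$ has an eigenvalue outside the unit circle.

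The proof constructs a chain of parabolic subgroups normalized by $\alpha$, raising the rank by one at each step.
The first step is a reducibility criterion which needs only a weak assumption on the linking numbers.

\medskip
\noindent{\bf Corollary~\ref{C:reducible}.}
{\em Let $A_S$ be simply laced and let $\alpha$ be pure and monomial.
If the roots on which the linking numbers of $\alpha$ are minimal form a root subsystem, then $\alpha$ normalizes a parabolic subgroup of rank one.}
\medskip

Both invariants in Theorem~\ref{T:main} can be read in finite quotients.
This gives the following consequence.

\medskip
\noindent{\bf Theorem~\ref{T:separable}.}
{\em Let $A_S$ be of spherical type, and let $\mu$ be a positive multitwist or a power of an element $z_P$.
Then the conjugacy class of $\mu$ is closed in the profinite topology of~$A_S$.}
\medskip

In mapping class groups, the profinite behaviour of multitwists has been studied by geometric methods; see Boggi~\cite{Bog}.
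Our arguments rest instead on Krammer's observation that positive elements have nonnegative matrices at $t=0$, and on the ribbons of Paris~\cite{Par} and Godelle~\cite{God}, in the form given in~\cite{CGGW}.
The new point is that a monomial spectrum forces equality in a trace inequality, and that this equality forces a certain root to be simple at every late stage of a left normal form.

\section{Multitwists and linking numbers}\label{S:multitwists}

Let $\pi\colon A_S\to W$ be the projection onto the finite Coxeter group.
Its kernel consists of the \emph{pure} elements.
We write $\Phi$ for the root system, $\Phi^+$ for the positive roots and $\varepsilon_s$ for the simple root of $s\in S$.
A subset $X\subseteq S$ determines subgroups $A_X$ and $W_X$, a root system $\Phi_X$, and a Garside element $\Delta_X$ whose square is central in~$A_X$.
We put $\Delta=\Delta_S$ and $\Delta_\emptyset=1$.

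As in~\cite{CGGW}, $z_X$ denotes $\Delta_X$ if this is central in $A_X$, and $\Delta_X^2$ otherwise.
For $P=gA_Xg^{-1}$ we put $z_P=gz_Xg^{-1}$.
A \emph{root subsystem} is a subset of $\Phi$ preserved by the reflections in its elements.

In a word $s_1^{e_1}\cdots s_m^{e_m}$, with $e_i=\pm1$, the $i$-th letter is said to \emph{cross} the roots $\pm\pi(s_1\cdots s_{i-1})\varepsilon_{s_i}$.
If the word represents a pure element $\alpha$, the \emph{linking number} $\lk_\beta(\alpha)$ is half the sum of the exponents of the letters which cross~$\beta$.
It is well known that $(\lk_\beta)_{\beta\in\Phi^+}$ identifies the abelianization of the pure subgroup with $\Z^{\Phi^+}$, and that
$$
 \lk_{\pi(g)\beta}(g\alpha g^{-1})=\lk_\beta(\alpha).
$$
The number $\lk_\beta(\Delta_X^2)$ equals $1$ for $\beta\in\Phi_X$, and $0$ otherwise.

\begin{definition}
A \emph{standard positive multitwist} is an element
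$$
 \Delta_{X_1}^{2k_1}\cdots\Delta_{X_p}^{2k_p},
 \qquad \emptyset\neq X_1\subsetneq\cdots\subsetneq X_p=S,
$$
where $k_1,\ldots,k_{p-1}>0$ and $k_p\in\Z$.
A \emph{positive multitwist} is a conjugate of a standard one.
\end{definition}

The groups $A_{X_i}$ may be reducible, so products of twists along ``disjoint'' parabolic subgroups are included.
For a standard positive multitwist, the nonempty sets $\{\beta:\lk_\beta\geq c\}$ are exactly $\Phi_{X_1},\ldots,\Phi_{X_p}$.

\section{Results from Garside theory}\label{S:Garside}

We use the classical Garside structure, with the conventions of~\cite[Section~3]{CGGW}.
The prefix order $\pre$ is a lattice order on $A_S$, with meet~$\wedge$.
It is invariant under left multiplication, and under right multiplication by~$\Delta$.
The \emph{simple} elements are those between $1$ and $\Delta$; they are the lifts of the reduced words of~$W$.
The largest $k$ such that $\Delta^k\pre g$ is denoted $\inf(g)$.

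\begin{definition}
Let $X\subseteq S$. An element $g\in A_S$ is \emph{$X$-admissible} if $g^{-1}\Delta_X^2g$ is positive.
The \emph{elementary} $X$-admissible elements are the letters of $X$ and the ribbons $\Delta_X^{-1}\Delta_{X\cup\{s\}}$, for $s\notin X$.
\end{definition}

Elementary elements are simple.
The ribbon $\Delta_X^{-1}\Delta_{X\cup\{s\}}$ conjugates $X$ to a subset of $S$, and it crosses exactly the roots in $\Phi_{X\cup\{s\}}\setminus\Phi_X$.

\begin{lemma}\label{L:admissible}
Let $g$ and $h$ be $X$-admissible.
\begin{enumerate}
\item The element $g\wedge h$ is $X$-admissible.
\item There is $Y\subseteq S$ such that $g^{-1}\Delta_X^2g=\Delta_Y^2$ and $\pi(g)^{-1}\Phi_X=\Phi_Y$.
Moreover $g=ba$, where $b^{-1}Xb=Y$ and $a\in A_Y$.
\item If $g$ is positive, then $g=p_1\cdots p_m$, where $X_0=X$ and each $p_i$ is an elementary $X_{i-1}$-admissible element conjugating $\Delta_{X_{i-1}}^2$ to~$\Delta_{X_i}^2$.
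\end{enumerate}
\end{lemma}

\begin{proof}
Admissibility of $g$ means that $g\pre\Delta_X^2g$, and this condition is preserved by meets.
Part~3 is trivial for $X=\emptyset$ and $X=S$.
Otherwise it follows from \cite[Proposition~6.3]{CGGW}: a minimal positive element which conjugates a positive element of support $X\subsetneq S$ to a positive element either lies in $A_X$ or is one of the above ribbons.
For part~2, make $g$ positive by multiplying it by a central power of $\Delta$, apply part~3, and move the letters of the sets $X_i$ to the right of the ribbons.
\end{proof}

We call a decomposition as in part~3 an \emph{elementary factorization}.

\begin{lemma}\label{L:simple}
Let $d$ be simple, and suppose that $\pi(d)^{-1}\Phi_X=\Phi_Y$.
Then $d=ab$, where $a\in A_X$ and $b^{-1}Xb=Y$.
In particular, $d^{-1}\Delta_X^2d=\Delta_Y^2$.
\end{lemma}

\begin{proof}
Write $\pi(d)=uw$, where $u\in W_X$ and $w$ is the shortest element of $W_Xw$.
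Let $a$ and $b$ be the simple lifts of $u$ and $w$, so that $d=ab$.
The element $w^{-1}$ maps $\Phi_X^+$ onto $\Phi_Y^+$, and hence matches their simple roots.
Thus for each $s\in X$ there is $s'\in Y$ with $sw=ws'$, and both products are reduced.
It follows that $sb=bs'$.
\end{proof}

\begin{lemma}\label{L:unique}
Two positive multitwists whose linking numbers differ by the action of an element of $W$ are conjugate.
\end{lemma}

\begin{proof}
We may assume that both are standard.
They then have the same exponents, and their chains satisfy $w^{-1}\Phi_{X_i}=\Phi_{Y_i}$ for some $w\in W$ and all~$i$.
We use induction on $p$, the case $p=1$ being trivial.
Apply Lemma~\ref{L:simple} to the simple lift $ab$ of $w$ and to $X_{p-1}$.
The chains $(X_i)_{i<p}$ and $(bY_ib^{-1})_{i<p}$ both end in $X_{p-1}$, and they are related by $\pi(a)\in W_{X_{p-1}}$.
The induction hypothesis in $A_{X_{p-1}}$ finishes the proof.
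\end{proof}

\begin{lemma}\label{L:positive}
Suppose that $x$ commutes with $\Delta_X^2$, and that $\inf(x^m)$ is bounded below for $m\geq0$.
Then $h^{-1}xh$ is positive for some $X$-admissible element~$h$.
\end{lemma}

\begin{proof}
The elements $1\wedge x\wedge\cdots\wedge x^m$ form a decreasing sequence in a finite interval of $A_S$, so they are eventually equal to some~$h$.
This element is $X$-admissible by Lemma~\ref{L:admissible}.
For large $m$ we have $h\pre x\wedge\cdots\wedge x^{m+1}=xh$.
\end{proof}

Finally, we recall the foldings of Crisp~\cite{Cri}.
Every group $A_S$ of spherical type admits an injective homomorphism $\varphi\colon A_S\to A_{\widetilde S}$ into a simply laced group of spherical type, with the following properties.
There is a partition $\widetilde S=\bigsqcup_{s\in S}f(s)$ into nonempty sets of commuting generators such that $\varphi(\Delta_X)=\Delta_{f(X)}$ for every $X\subseteq S$, and $\varphi$ preserves least common multiples of positive elements.
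In particular, $\varphi$ preserves the infimum and sends pure elements to pure elements.
When $A_S$ is not simply laced, we fix such a folding, and $\rho$ denotes its composite with the representation described next.

\section{The Lawrence--Krammer representation}\label{S:LK}

In this section and the next two, $A_S$ is simply laced, though possibly reducible.
The roots are normalized by $(\beta,\beta)=2$.

The matrices of $\rho$ are indexed by $\Phi^+$.
By~\cite{CW}, they have the form $\rho(s)=\tau_s+tT_s$.
Here $\tau_s$ is the symmetric matrix whose nonzero entries are
$$
 (\tau_s)_{\beta,\beta}=1\quad\mbox{if }(\beta,\varepsilon_s)=0,
$$
$$
 (\tau_s)_{\beta,s\beta}=r\quad\mbox{if }(\beta,\varepsilon_s)=\pm1,
 \qquad
 (\tau_s)_{\beta,\beta}=1-r^2\quad\mbox{if }(\beta,\varepsilon_s)=-1.
$$
The matrix $T_s$ has entries in $\Z[r]$, and its only nonzero row is the one indexed by~$\varepsilon_s$.
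In this row the diagonal entry is $r^4$, and the other entries are divisible by $r^2-1$.
Hence $\rho(s)$ has the simple eigenvalue $tr^4$, and its other eigenvalues belong to $\{1,-r^2\}$.
For a pure element $\alpha$ we obtain
\begin{equation}\label{E:r=1}
 \rho(\alpha)|_{r=1}=\operatorname{diag}\bigl(t^{2\lk_\beta(\alpha)}\bigr)_{\beta\in\Phi^+}.
\end{equation}

If $x$ is positive, we write $\tau(x)=\rho(x)|_{t=0}$.
Given a positive word $s_1\cdots s_m$ for $x$, a \emph{path} along it is a sequence $\beta_0,\ldots,\beta_m$ of positive roots whose \emph{weight} $\prod_i(\tau_{s_i})_{\beta_{i-1},\beta_i}$ is nonzero.
The entry $\tau(x)_{\beta,\gamma}$ is the sum of the weights of the paths from $\beta$ to~$\gamma$.
All weights are positive for $0<r<1$, so the existence of such a path does not depend on the word.

At each step of a path, either $\beta_i=s_i\beta_{i-1}$, or else $\beta_i=\beta_{i-1}$ and $(\beta_i,\varepsilon_{s_i})=-1$.
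We call a step of the second kind a \emph{switch}.
A switch has weight $1-r^2$, and any other step has weight $1$ or~$r$.
By induction on $m$,
\begin{equation}\label{E:labels}
 \pi(x)\beta_m=\beta_0+\sum_{i\ \mathrm{a\ switch}}\pi(s_1\cdots s_{i-1})\varepsilon_{s_i}.
\end{equation}

The next lemma collects the ingredients of Krammer's proof of faithfulness which we need.
The short induction for part~2 follows H\'ee~\cite{Hee}.

\begin{lemma}\label{L:Krammer}
Let $x$ be positive and let $s\in S$.
\begin{enumerate}
\item If some path along $x$ starts at $\varepsilon_s$, then some such path ends at a simple root.
\item There is a path along $x$ starting at $\varepsilon_s$ if and only if $s\not\pre x$.
\item For every $g\in A_S$, the smallest exponent of $t$ in $\rho(g)$ is $\inf(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subset of $\Phi^+$ is \emph{closed} if it contains every root which is a sum of two of its elements.
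It is shown in \cite[Section~4]{CW} that, for $0<r<1$, if a nonnegative vector has a closed set of zero coordinates, then so does its image under~$\tau_s$.
The matrices $\tau_s$ are symmetric, so this applies to both row and column vectors.
Part~1 follows, because $\Phi^+\setminus\{\varepsilon_s\}$ is closed, and a closed set which contains all simple roots is equal to~$\Phi^+$.

For part~2, the row $\varepsilon_s$ of $\tau(x)$ is clearly zero if $s\pre x$.
Conversely, suppose that this row is zero.
Write $x=s'x'$ with $s'\in S$; we may assume that $s'\neq s$, and we use induction on the length.
If $s$ and $s'$ commute, the row $\varepsilon_s$ of $\tau(x')$ is zero, so $s\pre x'$ and $s\pre x$.
Otherwise the rows $\varepsilon_s$ and $\varepsilon_s+\varepsilon_{s'}$ of $\tau(x')$ are both zero.
The first fact gives $x'=sx''$.
The second then says that the row $\varepsilon_{s'}$ of $\tau(x'')$ is zero, so $s'\pre x''$.
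Thus $ss's=s'ss'\pre x$.

The zero rows of $\tau(\Delta)$ form a closed set containing the simple roots, so $\tau(\Delta)=0$.
Since $\Delta$ has length $|\Phi^+|$, the determinant of $t^{-1}\rho(\Delta)$ is a power of $r$ up to sign, and this matrix is invertible over $\Z[r^{\pm1},t]$.
Now write $g=\Delta^{\inf(g)}x$.
Some generator is not a prefix of $x$, so $\tau(x)\neq0$ by part~2.
This proves part~3.
\end{proof}

\begin{lemma}\label{L:monomial}
The following hold:
\begin{enumerate}
\item Each $\Delta_X^2$ is monomial. Inverses, conjugates and commuting products of monomial elements are monomial.
\item If $\alpha$ is pure and monomial, and all its linking numbers are nonnegative, then $\inf(\alpha^m)$ is bounded below for $m\geq0$.
\item If $\alpha$ is pure and monomial, and all its linking numbers are zero, then $\alpha=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over an algebraic closure of $\Q(r,t)$, the element $\Delta_X^2$ acts as a scalar on each composition factor of $\rho|_{A_X}$.
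Taking determinants, a positive power of this scalar is a product of eigenvalues of generators.
So $\Delta_X^2$ is monomial.
The rest of part~1 is clear, since commuting matrices can be triangularized simultaneously.

For part~2, choose $k>0$ such that all eigenvalues of $\rho(\alpha^k)$ have the form $t^ar^b$.
By~\eqref{E:r=1}, the exponents $a$ are nonnegative.
By the Cayley--Hamilton theorem, the matrices $\rho(\alpha^m)$ with $m\geq0$ lie in a finitely generated $\Z[r^{\pm1},t]$-module.
Now apply part~3 of Lemma~\ref{L:Krammer}.

In the situation of part~3, we can apply part~2 to $\alpha$ and to~$\alpha^{-1}$.
All powers of $\alpha$ then lie in a finite interval, and $\alpha=1$ because $A_S$ is torsion-free.
\end{proof}

\section{Paths relative to a parabolic subgroup}\label{S:classes}

For $X\subsetneq S$, an \emph{$X$-class} is an orbit of $W_X$ on $\Phi^+\setminus\Phi_X$.
The roots in a class are congruent modulo the span of~$\Phi_X$.
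To a class $C$ we associate the row vector $u_C$ whose coordinate at $\beta$ is $r^{\operatorname{ht}(\beta)}$ if $\beta\in C$, and $0$ otherwise.
Here $\operatorname{ht}$ denotes the height of a root.

A vector $u$ is fixed by $\tau_s$ if and only if $u_{\varepsilon_s}=0$ and $u_{\beta+\varepsilon_s}=ru_\beta$ whenever $(\beta,\varepsilon_s)=-1$.
Hence the vectors $u_C$ form a basis of the space fixed by all $\tau_s$ with $s\in X$.

Let $x$ be positive, with $x^{-1}\Delta_X^2x=\Delta_Y^2$.
An elementary factorization shows that right multiplication by $\tau(x)$ maps this space to the corresponding space for~$Y$.
We can therefore define a matrix $M(x)$ over $\Z[r^{\pm1}]$ by
$$
 u_C\,\tau(x)=\sum_{D}M(x)_{C,D}\,u_D,
$$
where $D$ ranges over the $Y$-classes.
These matrices are multiplicative, and they are nonnegative for $0<r<1$.
A path along $x$ which starts outside $\Phi_X$ ends outside $\Phi_Y$, and $M(x)_{C,D}\neq0$ if and only if some path goes from $C$ to~$D$.

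Given an elementary factorization $x=p_1\cdots p_m$, a \emph{class path} is a sequence of classes $C_0,\ldots,C_m$ whose weight $\prod_iM(p_i)_{C_{i-1},C_i}$ is nonzero.
Its $i$-th step is \emph{regular} if $C_i=\pi(p_i)^{-1}C_{i-1}$.
The class path is \emph{regular} if all its steps are.

\begin{lemma}\label{L:regular}
The weight of a regular step is a power of $r$.
The weight of any other step is divisible by $1-r^2$.
\end{lemma}

\begin{proof}
A letter of $X$ has the identity as its matrix.
Let $p$ be a ribbon.
Since $p$ is simple and crosses no root of $\Phi_X$, each summand in~\eqref{E:labels} belongs to $\Phi^+\setminus\Phi_X$.
So a path which starts in $C$ ends in $\pi(p)^{-1}C$ if and only if it has no switch.
A path without switches is determined by its endpoint, and its weight is a power of~$r$.
Both assertions follow.
\end{proof}

An elementary element crosses either all the roots of a class or none of them.
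The same is therefore true of $x$.
A regular class path starting at $C$ exists if and only if $x$ does not cross~$C$.

The next result is where the eigenvalues impose a combinatorial restriction.

\begin{proposition}\label{P:trace}
Let $J\subsetneq S$, and let $y$ be a positive pure element commuting with~$\Delta_J^2$.
Suppose that the eigenvalues of $\rho(y)$ have the form $t^ar^b$, and that
$$
 \Psi=\Phi_J\cup\{\beta\in\Phi:\lk_\beta(y)=0\}
$$
is a root subsystem.
Then, in every elementary factorization of a positive power of $y$, every closed class path is regular.
\end{proposition}

\begin{proof}
The positive powers of $y$ satisfy the same hypotheses, so it suffices to consider a factorization of~$y$.
Let $\mathcal N$ be the set of $J$-classes which $y$ does not cross, and put $M=M(y)$.
At $r=1$ the matrix $M$ is diagonal, with entry $1$ at the classes of $\mathcal N$ and $0$ at the others.

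For $C\in\mathcal N$, let $r^{n_C}$ be the weight of the regular class path starting at~$C$.
Since $y$ is pure, a closed class path cannot have exactly one irregular step.
By Lemma~\ref{L:regular},
\begin{equation}\label{E:diag}
 M_{C,C}=r^{n_C}+O\bigl((r-1)^2\bigr).
\end{equation}

Now let $C$ and $D$ be distinct classes in $\mathcal N$.
A path from $\beta\in C$ to $\gamma\in D$ has at least one switch.
Suppose that it has exactly one.
By~\eqref{E:labels}, the vector $\delta=\gamma-\beta$ is a root crossed by~$y$.
It is the reflection of $\gamma$ in $\beta$, so it lies in~$\Psi$.
Since it is crossed, it lies in~$\Phi_J$.
But the reflection in $\delta$ exchanges $\beta$ and $\gamma$, which contradicts $C\neq D$.
Hence
\begin{equation}\label{E:offdiag}
 M_{C,D}=O\bigl((r-1)^2\bigr).
\end{equation}

The matrix $M$ is a restriction of $\tau(y)$, so each of its eigenvalues is $0$ or a power of~$r$.
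Setting $r=1$ shows that there are $|\mathcal N|$ nonzero ones, say $r^{b_1},\ldots,r^{b_{|\mathcal N|}}$.
Consider the matrix $(1+\lambda(r-1))I-M$, divide its rows indexed by $\mathcal N$ by $r-1$, and let $r$ tend to~$1$.
The limit is block triangular.
By~\eqref{E:diag} and~\eqref{E:offdiag}, computing its determinant in two ways gives
$$
 \prod_i(\lambda-b_i)=\prod_{C\in\mathcal N}(\lambda-n_C).
$$
Therefore $\operatorname{tr}M=\sum_{C\in\mathcal N}r^{n_C}$.

The left-hand side is the total weight of all closed class paths, and the right-hand side is the total weight of the regular ones.
All weights are positive for $0<r<1$, so there are no other closed class paths.
\end{proof}

\section{Construction of an invariant parabolic subgroup}\label{S:step}

\begin{proposition}\label{P:step}
Let $J\subsetneq S$, and let $\alpha$ be a pure monomial element commuting with~$\Delta_J^2$.
Let $c$ be the minimum of $\lk_\beta(\alpha)$ over $\beta\notin\Phi_J$, and suppose that
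$$
 \Psi=\Phi_J\cup\{\beta\in\Phi:\lk_\beta(\alpha)=c\}
$$
is a root subsystem.
Then there are $b\in A_S$ and $K\subseteq S$ such that:
\begin{enumerate}
\item $b^{-1}Jb\subset K$ and $|K|=|J|+1$.
\item $\pi(b)\Phi_K\subseteq\Psi$.
\item $b^{-1}\alpha b$ commutes with $\Delta_K^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to find an element $g$ which satisfies conditions~2 and~3, and which conjugates $\Delta_J^2$ to $\Delta_{J'}^2$, where $J'\subset K$ and $|K\setminus J'|=1$.
Indeed, Lemma~\ref{L:admissible} then gives $g=ba$ with $a\in A_{J'}\subset A_K$, and $b$ has all three properties.
In particular, we are free to conjugate $\alpha$, $\Delta_J^2$ and $\Psi$ simultaneously by a $J$-admissible element.

\medskip
\underline{Step 1}: Reduction to a positive element.

For large $k$, the element $\alpha\Delta^{-2c}\Delta_J^{2k}$ is monomial and has nonnegative linking numbers.
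By Lemmas~\ref{L:monomial} and~\ref{L:positive}, we may assume that it is positive.
Put
$$
 x=\alpha\Delta^{-2c}\Delta_J^{2k+2}.
$$
Then $\Delta_J\pre x$, and the roots not crossed by $x$ are exactly those of $\Psi\setminus\Phi_J$.
Let $\mathcal N$ be the nonempty set of $J$-classes contained in~$\Psi$.
Choose a positive power $y$ of $x$ whose eigenvalues have the form $t^ar^b$.
Proposition~\ref{P:trace} applies to~$y$.

\medskip
\underline{Step 2}: Normal forms in the direction of $x$.

Let $\mathcal G$ be the set of positive $J$-admissible elements which are prefixes of some power of~$x$.
For $g\in\mathcal G$, define $J_g$ by $g^{-1}\Delta_J^2g=\Delta_{J_g}^2$.
For $k\geq0$, put
$$
 g_k=g\Delta^k\wedge x^m\qquad(m\mbox{ large}).
$$
This is well defined because the right-hand side increases with $m$ inside a finite interval.
It belongs to $\mathcal G$ by Lemma~\ref{L:admissible}.
The following properties come directly from the definition:
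\begin{enumerate}
\item[(a)] Each element of $\mathcal G$ is a prefix of $g_k$ for all large $k$.
\item[(b)] $g_k\pre g_{k+1}\pre g_k\Delta$.
\item[(c)] If $h\in\mathcal G$ and $g\pre h\pre g\Delta$, then $g_k\pre h_k\pre g_k\Delta$.
\item[(d)] $(xg)_k=xg_k$.
\end{enumerate}
For the upper bounds in (b) and (c), use $g_k\Delta=g\Delta^{k+1}\wedge x^m\Delta$.

A \emph{position} is a pair $(g,C)$, where $g\in\mathcal G$ and $C$ is a $J_g$-class.
It \emph{leads to} a position $(h,D)$ if $g\pre h$ and $M(g^{-1}h)_{C,D}\neq0$.
Since the matrices are nonnegative and multiplicative, this relation is transitive, and it factors through every element of $\mathcal G$ between $g$ and~$h$.
Define
$$
 R(g,C)=\{D\in\mathcal N:(g,C)\mbox{ leads to }(y^m,D)\mbox{ for some }m\}.
$$
For $D\in\mathcal N$, the set $R(D)=R(y^m,D)$ does not depend on $m$, and it contains~$D$.
If $R(D)=R(D')$, there is a closed class path from $D$ through $D'$ along a power of~$y$.
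This class path is regular, so $D=D'$.

Call a pair $(g,s)$, with $g\in\mathcal G$ and $s\in S\setminus J_g$, \emph{good} if $gs$ is not a prefix of any power of~$x$.
Good pairs exist.
Indeed, no power of $x$ has $\Delta$ as a prefix, because $x$ does not cross the classes of $\mathcal N$.
Hence some generator $s$ is not a prefix of any power of $x$, and $s\notin J$ because $\Delta_J\pre x$.

Write $[\varepsilon_s]$ for the class of $\varepsilon_s$.
We fix a good pair $(g,s)$ for which $R_0=R(g,[\varepsilon_s])$ is minimal by inclusion.

\medskip
\underline{Step 3}: A class which always contains a simple root.

\smallskip
\noindent{\bf Claim:} There is $D\in\mathcal N$ such that, for every $h\in\mathcal G$ and all large $k$, the class $\pi(h_k)^{-1}D$ contains a simple root.
\smallskip

Choose $m$ with $g\pre y^m$, and put $n=|\Phi^+|$.
Given $h$, take $k$ so large that $y^{m+n}\pre h_{k-1}$.
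Since $(g,s)$ is good, we have $s\not\pre g^{-1}h_k$.
By Lemma~\ref{L:Krammer}, some path along $g^{-1}h_k$ goes from $\varepsilon_s$ to a simple root $\varepsilon_{s'}$.
Necessarily $s'\notin J_{h_k}$.

We check that $(h_k,s')$ is good.
The column $\varepsilon_{s'}$ of $\tau_{s'}$ is zero, so $s'$ is not a suffix of the simple element $d=h_{k-1}^{-1}h_k$.
Therefore $ds'$ is simple, and
$$
 h_ks'\pre h_{k-1}\Delta\pre h\Delta^k.
$$
By the definition of $h_k$ as a meet, $h_ks'$ cannot also be a prefix of a power of~$x$.

The position $(g,[\varepsilon_s])$ leads to $(h_k,[\varepsilon_{s'}])$ through a sequence of positions at $y^m,\ldots,y^{m+n}$.
There are at most $n$ classes, so two of these positions have the same class $D$.
By Proposition~\ref{P:trace}, $D$ belongs to $\mathcal N$.
We obtain
$$
 R(h_k,[\varepsilon_{s'}])\subseteq R(D)\subseteq R_0,
$$
and both inclusions are equalities by minimality.
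The equality $R(D)=R_0$ determines $D$, which is thus independent of $h$ and~$k$.

Finally, since $D\in R(h_k,[\varepsilon_{s'}])$, there are $i<j$ such that $(y^i,D)$ leads to $(h_k,[\varepsilon_{s'}])$, which in turn leads to $(y^j,D)$.
Concatenating elementary factorizations of $y^{-i}h_k$ and $h_k^{-1}y^j$ gives a closed class path along $y^{j-i}$ which passes through $[\varepsilon_{s'}]$.
By Proposition~\ref{P:trace} it is regular, so $[\varepsilon_{s'}]=\pi(h_k)^{-1}D$.
This proves the claim.

\medskip
\underline{Step 4}: The parabolic subgroup.

Let $\Theta$ be the root subsystem generated by $\Phi_J$ and~$D$.
It is contained in~$\Psi$.
By the claim, for $h\in\mathcal G$ and large $k$ we have
$$
 \pi(h_k)^{-1}\Theta=\Phi_{K(h_k)},
$$
where $K(h_k)$ consists of $J_{h_k}$ and one more generator.

Take an elementary factorization $x=p_1\cdots p_e$, and put $h^{(i)}=p_1\cdots p_i\in\mathcal G$ for $0\leq i\leq e$.
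Choose $k$ large enough for all these elements.
By (c), the element $(h^{(i-1)}_k)^{-1}h^{(i)}_k$ is simple.
By Lemma~\ref{L:simple}, it conjugates the square of the Garside element of $K(h^{(i-1)}_k)$ to that of $K(h^{(i)}_k)$.

Put $g'=h^{(0)}_k$ and $K=K(g')$.
By (d) we have $h^{(e)}_k=xg'$, and $K(xg')=K$ because $x$ is pure.
Multiplying the above simple elements, we see that $g'^{-1}xg'$ commutes with~$\Delta_K^2$.
So does $g'^{-1}\Delta_J^2g'$, which lies in~$A_K$.
Hence $g'^{-1}\alpha g'$ commutes with $\Delta_K^2$, and $g'$ has the properties required at the beginning of the proof.
\end{proof}

\begin{corollary}\label{C:reducible}
Let $A_S$ be simply laced and let $\alpha$ be pure and monomial.
If the roots on which the linking numbers of $\alpha$ are minimal form a root subsystem, then $\alpha$ normalizes a parabolic subgroup of rank one.
\end{corollary}

\begin{proof}
By Proposition~\ref{P:step} with $J=\emptyset$, the element $\alpha$ commutes with $bs^2b^{-1}$ for some $b\in A_S$ and $s\in S$.
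It therefore normalizes the parabolic closure of $bs^2b^{-1}$, which is $b\langle s\rangle b^{-1}$ \cite[Section~6]{CGGW}.
\end{proof}

\section{Recognition of multitwists}\label{S:main}

\begin{theorem}\label{T:ADE}
Let $A_S$ be simply laced, and let $\alpha$ be pure and monomial.
If $\{\beta:\lk_\beta(\alpha)\geq c\}$ is a root subsystem for every integer $c$, then $\alpha$ is a positive multitwist.
\end{theorem}

\begin{proof}
Put $\omega=\alpha^{-1}$.
We show by induction on $j\leq|S|$ that, after conjugating $\omega$, there is a chain $\emptyset=J_0\subset\cdots\subset J_j$, with $|J_i|=i$, such that for $1\leq i\leq j$:
\begin{enumerate}
\item $\omega$ commutes with $\Delta_{J_i}^2$.
\item On $\Phi_{J_i}\setminus\Phi_{J_{i-1}}$, the linking numbers of $\omega$ are equal to their minimum $c_i$ over $\Phi\setminus\Phi_{J_{i-1}}$.
\end{enumerate}
Suppose that this holds for some $j<|S|$, and let $c_{j+1}$ be the minimum outside~$\Phi_{J_j}$.
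Then $c_1\leq\cdots\leq c_{j+1}$, so
$$
 \Phi_{J_j}\cup\{\beta:\lk_\beta(\omega)=c_{j+1}\}
 =\{\beta:\lk_\beta(\omega)\leq c_{j+1}\}
$$
is a root subsystem.
Apply Proposition~\ref{P:step} with $J=J_j$, conjugate $\omega$ and the chain by $b$, and put $J_{j+1}=K$.
This completes the induction.

With $p=|S|$, the element
$$
 \nu=\Delta^{-2c_p}\prod_{i<p}\Delta_{J_i}^{2(c_{i+1}-c_i)}
$$
is a standard positive multitwist commuting with~$\omega$.
The product $\omega\nu$ is monomial, and all its linking numbers are zero.
By Lemma~\ref{L:monomial}, $\omega^{-1}=\nu$.
\end{proof}

To pass to arbitrary spherical type, we use the folding $\varphi\colon A_S\to A_{\widetilde S}$ of Section~\ref{S:Garside}.

\begin{lemma}\label{L:folding}
If $\varphi(\alpha)$ is a positive multitwist with last exponent $k$, then so is~$\alpha$.
\end{lemma}

\begin{proof}
We use induction on $|S|$.
After multiplying $\alpha$ by $\Delta^{-2k}$, we may assume that $k=0$ and $\alpha\neq1$.
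Then $\varphi(\alpha)$ is conjugate to a positive element $\nu$ with support $X\subsetneq\widetilde S$, which is a standard positive multitwist of $A_X$ with positive last exponent.

The numbers $\inf(\alpha^m)=\inf(\varphi(\alpha)^m)$ are bounded below for $m\geq0$.
By Lemma~\ref{L:positive}, we may assume that $\alpha$ is positive, with support $Y$, say.
Then $\varphi(\alpha)=g^{-1}\nu g$ is positive, with support $f(Y)$.
By \cite[Corollary~6.5]{CGGW}, the set $f(Y)$ is proper and $g^{-1}z_Xg=z_{f(Y)}$.

Lemma~\ref{L:admissible} now gives $g=ba$, with $b^{-1}Xb=f(Y)$ and $a\in A_{f(Y)}$.
So $\varphi(\alpha)$ is conjugate in $A_{f(Y)}$ to the standard positive multitwist $b^{-1}\nu b$.
By induction, $\alpha$ is a positive multitwist of $A_Y$ with positive last exponent, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The implications $1\Rightarrow2$ and $3\Rightarrow4$ are clear, and $2\Rightarrow3$ follows from Lemma~\ref{L:monomial}.

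Assume condition~3.
The element $\alpha\mu^{-1}$ is a product of commutators of pure elements, so $\varphi(\alpha)$ and $\varphi(\mu)$ have the same linking numbers.
Since $\varphi(\mu)$ is a positive multitwist, Theorem~\ref{T:ADE} applies to $\varphi(\alpha)$.
By Lemma~\ref{L:folding}, $\alpha$ is a positive multitwist.
By Lemma~\ref{L:unique}, it is conjugate to~$\mu$.

Finally, assume condition~4.
By continuity, the spectral radius is $1$ whenever $|r|=|t|=1$.
Jensen's formula shows that $\det(\lambda I-\rho(\alpha))\in\Z[\lambda,r^{\pm1},t^{\pm1}]$ has Mahler measure~$1$.
By the multivariable Kronecker theorem~\cite{Boy,Smy}, an integral Laurent polynomial of Mahler measure $1$ is, up to sign, a monomial times a product of cyclotomic polynomials evaluated at monomials.
Hence each eigenvalue $\lambda$ satisfies an equation $\lambda^kr^at^b=\zeta$, where $k\neq0$ and $\zeta$ is a root of unity.
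This is condition~3.
\end{proof}

\begin{remark}
Taking inverses gives the same theorem for negative multitwists.
For nested twists of opposite signs, a crossed root can be the difference of two roots which are not crossed.
In that case~\eqref{E:offdiag} fails, and irregular closed class paths occur even for products of twists.
This is why our argument does not cover that case.
\end{remark}

\section{Conjugacy classes in finite quotients}

\begin{theorem}\label{T:separable}
Let $A_S$ be of spherical type, and let $\mu$ be a positive multitwist or a power of an element $z_P$.
Then the conjugacy class of $\mu$ is closed in the profinite topology of~$A_S$.
\end{theorem}

\begin{proof}
Let $\alpha$ be conjugate to $\mu$ in every finite quotient of~$A_S$.
We must show that $\alpha$ is conjugate to~$\mu$.

Suppose first that $\mu$ is a positive multitwist.
The quotient $W$ shows that $\alpha$ is pure.
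For each $k>0$, the pure elements whose linking numbers are all divisible by $k$ form a normal subgroup of finite index.
So the linking numbers of $\alpha$ and $\mu$ agree modulo $k$, up to the action of~$W$.
Taking $k$ large and conjugating $\alpha$, we may assume that they are equal.

Specializing $r$ and $t$ to nonzero elements of a finite field gives a representation with finite image.
Hence the characteristic polynomials of $\rho(\alpha)$ and $\rho(\mu)$ agree under all such specializations, and so they are equal.
By Theorem~\ref{T:main}, $\alpha$ is conjugate to~$\mu$.

Now suppose that $\mu=z_P^k$.
Taking inverses if necessary, we may assume that $k\geq0$.
Then $\mu^2$ is a positive multitwist, so by the first case we can conjugate $\alpha$ to obtain $\alpha^2=\mu^2\in P$.
Parabolic subgroups are closed under taking roots \cite[Corollary~8.3]{CGGW}, so $\alpha\in P$.
Since $\mu$ is central in $P$, we get $(\alpha\mu^{-1})^2=1$, and therefore $\alpha=\mu$.
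\end{proof}

\begin{thebibliography}{99}

\bibitem{AMU} J.~E. Andersen, G. Masbaum and K. Ueno, Topological quantum field theory and the Nielsen--Thurston classification of $M(0,4)$, \emph{Math. Proc. Cambridge Philos. Soc.} 141 (2006).

\bibitem{Big} S. Bigelow, Braid groups are linear, \emph{J. Amer. Math. Soc.} 14 (2001), 471--486.

\bibitem{Bog} M. Boggi, On the procongruence completion of the Teichm\"uller modular group, \emph{Trans. Amer. Math. Soc.} 366 (2014).

\bibitem{Boy} D.~W. Boyd, Kronecker's theorem and Lehmer's problem for polynomials in several variables, \emph{J. Number Theory} 13 (1981).

\bibitem{CW} A.~M. Cohen and D.~B. Wales, Linearity of Artin groups of finite type, \emph{Israel J. Math.} 131 (2002), 101--123.

\bibitem{Cri} J. Crisp, Injective maps between Artin groups, in \emph{Geometric Group Theory Down Under}, de Gruyter, 1999.

\bibitem{CGGW} M. Cumplido, V. Gebhardt, J. Gonz\'alez-Meneses and B. Wiest, On parabolic subgroups of Artin--Tits groups of spherical type, \emph{Adv. Math.} 352 (2019).

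\bibitem{Dig} F. Digne, On the linearity of Artin braid groups, \emph{J. Algebra} 268 (2003), 39--57.

\bibitem{God} E. Godelle, Normalisateur et groupe d'Artin de type sph\'erique, \emph{J. Algebra} 269 (2003).

\bibitem{Had} A. Hadari, Homological eigenvalues of lifts of pseudo-Anosov mapping classes to finite covers, \emph{Geom. Topol.} 24 (2020).

\bibitem{Hee} J.-Y. H\'ee, Une d\'emonstration simple de la fid\'elit\'e de la repr\'esentation de Lawrence--Krammer--Paris, \emph{J. Algebra} 321 (2009).

\bibitem{Kra} D. Krammer, Braid groups are linear, \emph{Ann. of Math.} 155 (2002), 131--156.

\bibitem{Liu} Y. Liu, Virtual homological spectral radius of surface automorphisms, \emph{J. Amer. Math. Soc.} 33 (2020).

\bibitem{OAI} OpenAI, Parabolic intersections in Artin groups, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Par} L. Paris, Parabolic subgroups of Artin groups, \emph{J. Algebra} 196 (1997).

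\bibitem{Smy} C.~J. Smyth, A Kronecker-type theorem for complex polynomials in several variables, \emph{Canad. Math. Bull.} 24 (1981).

\end{thebibliography}

\end{document}
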